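\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tb}{t^{\mathfrak{b}}}
\newcommand{\est}[1]{\widehat{\mu}^{(#1)}}

\title{A short proof of the balanced oracle inequality\\
       for smoothed residual stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This note gives a short proof of Stankewitz's balanced oracle inequality for
  truncated SVD estimators that are stopped by means of smoothed residuals.
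  The stopped estimator is compared directly with the estimator at the rounded
  balanced oracle. One exponential moment bound, obtained from the moment
  generating function of a squared Gaussian variable, controls the errors from
  stopping too early and from stopping too late. The argument is self-contained
  and covers all signals, critical values and smoothing parameters admitted by
  the original theorem.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries on residual stopping}

An early stopping rule selects an iterate of an estimation procedure without
computing the later ones. The statistical question is how much accuracy is lost
in comparison with the best iterate. Three lines of work on rules based on the
residuals form the background of this note.

Blanchard, Hoffmann and Rei\ss\ \cite{BHRa,BHRb} study the discrepancy principle
for inverse problems in dimension $D$. For truncated SVD estimation, it attains
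the order of the oracle risk when squared bias and variance balance at an index
of order at least $\sqrt{D}$. Below this level, the fluctuations of the
residuals dominate.

Stankewitz \cite{Sta20} lowers the level $\sqrt{D}$ by smoothing the residuals
with a power of the operator, building on the smoothed discrepancy principles of
Blanchard and Math\'e \cite{BM}. The main result of that paper,
\cite[Theorem~2.2]{Sta20}, is an oracle inequality for the expected
reconstruction error which holds for every signal.

Later work treats other estimators or other rules. Celisse and Wahl \cite{CW},
Averyanov and Celisse \cite{AC} and Nguyen and M\"ucke \cite{NM} analyse
smoothed residuals for the prediction error in kernel and random feature
regression. Jahn \cite{Jahn} proves oracle inequalities in probability for
spectral cut-off, with a rule that maximises over discretisation levels. These
results do not contain the theorem from \cite{Sta20}, and we know of no proof of
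it other than the original one. Our purpose is to give a simpler one.

\subsection{Model and problem formulation}

We work in the setting of \cite{Sta20}. In the singular bases of the operator,
that is, for $A=\operatorname{diag}(\lambda_1,\dots,\lambda_D)$ with
$\lambda_1\ge\dots\ge\lambda_D>0$, the observations are
\begin{equation}
  Y_i=\lambda_i\mu_i+\delta\varepsilon_i,\qquad i=1,\dots,D.
\end{equation}
Here $\mu\in\mathbb{R}^D$ is unknown, $\delta>0$, and the $\varepsilon_i$ are
independent $N(0,1)$ variables. For $m=0,\dots,D$ and $\alpha\ge0$, the
\emph{truncated SVD estimator} and its \emph{smoothed residuals} are
\begin{equation}
  \est{m}_i:=\mathbf{1}\{i\le m\}\lambda_i^{-1}Y_i,
  \qquad
  R_m^2:=\|(AA^\top)^{\alpha/2}(Y-A\est{m})\|^2
        =\sum_{i=m+1}^D\lambda_i^{2\alpha}Y_i^2 .
\end{equation}
Given a critical value $\kappa\ge0$, the problem is to bound the risk at
\begin{equation}
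  \tau=\tau_\alpha:=\min\{m\in\{0,\dots,D\}:R_m^2\le\kappa\}.
\end{equation}
The minimum exists because $R_D^2=0$.

The proof in \cite{Sta20} passes from $\tau$ to an oracle-proxy index, from
there to a smoothed balanced oracle, and finally to the balanced oracle. It
consists of eight intermediate results. Two of them are separate deviation
analyses, one for the bias at $\tau$ and one for the stochastic error at $\tau$.

We use neither intermediate index and need one lemma. The bias at $\tau$ is
never estimated: if the rule stops before the rounded balanced oracle $n$, the
distance between $\est{\tau}$ and $\est{n}$ is controlled by the single variable
$\kappa-R_n^2$. Hence the distribution of the residuals matters only at indices
$m\ge n$. There the remaining signal is small, and one exponential moment, taken
at the same scale for all $m$, suffices.

\begin{rem}[Origin of the ingredients]
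  \leavevmode
  \begin{enumerate}[label=(\alph*)]
    \item Comparing two estimators through the difference of their residuals is
      the idea behind the prediction error bounds in
      \cite[Proposition~3.1]{BHRa} and \cite[Proposition~2.1]{BHRb}; see also
      \cite{Sta22,HR}. We apply it to the reconstruction error, and only on the
      event $\{\tau\le n\}$, where it produces no discretisation error.
    \item The use of the Cauchy--Schwarz inequality for late stopping and the
      monotonicity argument in \eqref{eq:signal} are taken from the proofs of
      Proposition~3.3 and Lemma~2.1 in \cite{Sta20}. Tail bounds for a stopping
      time beyond a balanced index also appear in \cite{CW}.
    \item Inequality \eqref{eq:mgf} is the standard computation underlying
      $\chi^2$ deviation bounds such as \cite[Lemma~1]{LM}.
  \end{enumerate}
  Our contribution is the reduction of the whole theorem to
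  Lemma~\ref{lem:moment}. No result of these papers is assumed in the proofs.
\end{rem}

Section~\ref{sec:framework} states the assumptions and the theorem, and
Section~\ref{sec:derivation} contains the complete proof.
Section~\ref{sec:discussion} adds a matching lower bound and some comments.

\section{Framework and main results}
\label{sec:framework}

\subsection{Structural assumptions}

We abbreviate
\begin{equation}
  W_m:=\sum_{i=1}^m\lambda_i^{2\alpha}
  \qquad\text{and}\qquad
  s_D^2:=2\sum_{i=1}^D\lambda_i^{4\alpha}.
\end{equation}
The two assumptions are those of \cite{Sta20}. The first is \emph{polynomial
spectral decay}: for some $p\ge0$ and $C_A\ge1$,
\begin{equation}
  \label{eq:psd}
  C_A^{-1}i^{-p}\le\lambda_i\le C_Ai^{-p},\qquad i=1,\dots,D.
\end{equation}
The second concerns the critical value: for some $C_\kappa>0$,
\begin{equation}
  \label{eq:kappa}
  |\kappa-W_D\delta^2|\le C_\kappa s_D\delta^2 .
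\end{equation}
The symbols $\lesssim$, $\gtrsim$ and $\sim$ hide positive constants that depend
only on $\alpha$, $p$, $C_A$ and $C_\kappa$.

\subsection{The balanced oracle}

For real $t\in[0,D]$, let $\est{t}$ equal $\est{\lceil t\rceil}$ with
probability $t-\lfloor t\rfloor$ and $\est{\lfloor t\rfloor}$ otherwise, the
choice being independent of $Y$. Then $\E\|\est{t}-\mu\|^2=B_t^2+V_t$, where
\begin{equation}
  \label{eq:BV}
  B_t^2:=\int_t^D\mu_{\lceil x\rceil}^2\,dx
  \qquad\text{and}\qquad
  V_t:=\delta^2\int_0^t\lambda_{\lceil x\rceil}^{-2}\,dx
\end{equation}
interpolate the squared bias and the variance linearly. The \emph{balanced
oracle} is
\begin{equation}
  \tb:=\inf\{t\in[0,D]:B_t^2\le V_t\}.
\end{equation}
By continuity and monotonicity, $B_t^2\le V_t$ for all $t\in[\tb,D]$, with
equality at $\tb$. In particular, the risk at $\tb$ equals $2V_{\tb}$.

\subsection{Main results}

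The statements to be proved are Theorem~2.2 and Corollary~2.3 of \cite{Sta20}.

\begin{thm}[Balanced oracle inequality]
  \label{thm:main}
  Assume \eqref{eq:psd} with $\alpha p<1/2$ and \eqref{eq:kappa}. There is a
  constant $C$, depending only on $\alpha$, $p$, $C_A$ and $C_\kappa$, such that
  for every $\mu\in\mathbb{R}^D$,
  \[
    \E\|\est{\tau}-\mu\|^2
    \le C\Big(\E\|\est{\tb}-\mu\|^2+s_D^{(2p+1)/(1-2\alpha p)}\delta^2\Big).
  \]
  If $\tb\gtrsim s_D^{1/(1-2\alpha p)}$, then
  $\E\|\est{\tau}-\mu\|^2\lesssim\E\|\est{\tb}-\mu\|^2$.
\end{thm}

The reverse of the last inequality always holds, see
Proposition~\ref{prp:lower}. For the ellipsoids
$H^\beta(r,D):=\{\mu\in\mathbb{R}^D:\sum_{i=1}^D i^{2\beta}\mu_i^2\le r^2\}$,
the theorem gives the usual rate.

\begin{cor}[Rates over Sobolev ellipsoids]
  \label{cor:rates}
  Under the assumptions of Theorem~\ref{thm:main}, let $\beta,r>0$ be such that
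  $T:=(r^2\delta^{-2})^{1/(2\beta+2p+1)}\gtrsim s_D^{1/(1-2\alpha p)}$. Then
  \[
    \sup_{\mu\in H^\beta(r,D)}\E\|\est{\tau}-\mu\|^2
    \lesssim T^{2p+1}\delta^2
    =r^2(r^{-2}\delta^2)^{2\beta/(2\beta+2p+1)}.
  \]
\end{cor}

\section{Derivation of the main results}
\label{sec:derivation}

Replacing $(Y,\mu,\kappa)$ by $(Y/\delta,\mu/\delta,\kappa/\delta^2)$ leaves
$\tau$ and $\tb$ unchanged and divides all risks by $\delta^2$. From now on we
therefore take $\delta=1$. We fix an index, a scale and a constant:
\begin{equation}
  n:=\max\{1,\lceil\tb\rceil\},
  \qquad
  u:=4(W_n+s_D),
  \qquad
  K:=e^{1+C_\kappa}.
\end{equation}

\subsection{An exponential moment bound}

\begin{lem}
  \label{lem:moment}
  Assume \eqref{eq:kappa}. For $n\le m\le D$ and either sign,
  \[
    \E\exp\Big(\pm\frac{R_m^2-\kappa+W_m}{u}\Big)\le K .
  \]
\end{lem}

\begin{proof}
  Since $B_n^2\le V_n$ and the $\lambda_i$ are nonincreasing,
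  \begin{equation}
    \label{eq:signal}
    \sum_{i>m}\lambda_i^{2+2\alpha}\mu_i^2
    \le\lambda_n^{2+2\alpha}B_n^2
    \le\lambda_n^{2+2\alpha}\sum_{i\le n}\lambda_i^{-2}
    \le W_n .
  \end{equation}
  For $X\sim N(\theta,1)$ and $|a|\le1/4$, the Gaussian integral gives
  \begin{equation}
    \label{eq:mgf}
    \log\E e^{a(X^2-1)}
    =-a-\tfrac12\log(1-2a)+\frac{a\theta^2}{1-2a}
    \le2a^2+2|a|\theta^2,
  \end{equation}
  where we used $-\log(1-x)\le x+x^2$ for $|x|\le1/2$. Now write
  \[
    R_m^2-\kappa+W_m=\sum_{i>m}\lambda_i^{2\alpha}(Y_i^2-1)+(W_D-\kappa)
  \]
  and apply \eqref{eq:mgf} to the independent variables
  $Y_i\sim N(\lambda_i\mu_i,1)$ with $a=\pm\lambda_i^{2\alpha}/u$. This is
  allowed because $\lambda_i^{2\alpha}\le s_D\le u/4$. By \eqref{eq:signal} and
  \eqref{eq:kappa}, the logarithm of the expectation in the lemma is at most
  \[
    \frac{s_D^2}{u^2}+\frac{2W_n}{u}+\frac{C_\kappa s_D}{u}
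    \le\frac1{16}+\frac12+\frac{C_\kappa}{4}
    \le\log K. \qedhere
  \]
\end{proof}

\subsection{Comparison with the balanced oracle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{Step 1: a risk bound for arbitrary singular values.}
  If $\tau\le n$, the stopping condition $R_\tau^2\le\kappa$ yields
  \[
    \|\est{\tau}-\est{n}\|^2
    =\sum_{i=\tau+1}^n\lambda_i^{-2}Y_i^2
    \le\lambda_n^{-2-2\alpha}(R_\tau^2-R_n^2)
    \le\lambda_n^{-2-2\alpha}(\kappa-R_n^2)^+ .
  \]
  If $\tau>n$, the squared error at $\tau$ exceeds that at $n$ by at most
  $\sum_{i=n+1}^\tau\lambda_i^{-2}\varepsilon_i^2$. In both cases,
  \begin{equation}
    \label{eq:pathwise}
    \|\est{\tau}-\mu\|^2
    \le2\|\est{n}-\mu\|^2
      +\frac{2(\kappa-R_n^2)^+}{\lambda_n^{2+2\alpha}}
      +\sum_{m=n}^{D-1}\frac{\varepsilon_{m+1}^2}{\lambda_{m+1}^{2}}
       \mathbf{1}\{\tau>m\}.
  \end{equation}
  Since $x^+\le ue^{(x-u)/u}$ for all real $x$ and $W_n\le u$,
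  Lemma~\ref{lem:moment} with the minus sign gives
  \[
    \E(\kappa-R_n^2)^+\le u\,\E e^{(\kappa-R_n^2-W_n)/u}\le Ku .
  \]
  With the plus sign and Markov's inequality, it gives
  \begin{equation}
    \label{eq:tail}
    \PP\{\tau>m\}\le\PP\{R_m^2>\kappa\}\le Ke^{-W_m/u},
    \qquad n\le m\le D.
  \end{equation}
  We take expectations in \eqref{eq:pathwise}, using $B_n^2\le V_n$ in the first
  term and the Cauchy--Schwarz inequality with $\E\varepsilon_i^4=3$ in the
  sum. The result is
  \begin{equation}
    \label{eq:general}
    \E\|\est{\tau}-\mu\|^2
    \le4V_n+2K\lambda_n^{-2-2\alpha}u
      +\sqrt{3K}\sum_{m=n}^{D-1}\lambda_{m+1}^{-2}e^{-W_m/(2u)} .
  \end{equation}

  \emph{Step 2: inserting the spectral decay.}
  Put $\gamma:=1-2\alpha p\in(0,1]$ and $N:=\tb+s_D^{1/\gamma}$. By
  \eqref{eq:psd}, we have $W_m\sim m^\gamma$ for $1\le m\le D$ and
  $s_D\ge\lambda_1^{2\alpha}\gtrsim1$. Hence $n\le\tb+1\lesssim N$ and
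  $u\lesssim N^\gamma$, so that
  \[
    V_n\le n\lambda_n^{-2}\lesssim N^{2p+1}
    \qquad\text{and}\qquad
    \lambda_n^{-2-2\alpha}u\lesssim N^{2p+2\alpha p+\gamma}=N^{2p+1}.
  \]
  Moreover, $W_m/(2u)\ge c(m/N)^\gamma$ for some $c=c(\alpha,p,C_A)>0$. As
  $x^{2p}e^{-cx^\gamma}\lesssim(1+x)^{-2}$ for $x>0$, the sum in
  \eqref{eq:general} is at most a constant multiple of
  \[
    \sum_{m=1}^\infty m^{2p}e^{-c(m/N)^\gamma}
    \lesssim N^{2p}\sum_{m=1}^\infty(1+m/N)^{-2}
    \le N^{2p}\int_0^\infty(1+x/N)^{-2}\,dx
    =N^{2p+1}.
  \]
  Altogether,
  \begin{equation}
    \label{eq:final}
    \E\|\est{\tau}-\mu\|^2
    \lesssim N^{2p+1}
    \lesssim(\tb)^{2p+1}+s_D^{(2p+1)/\gamma}.
  \end{equation}
  Both assertions follow, because \eqref{eq:BV} and \eqref{eq:psd} give
  $(\tb)^{2p+1}\lesssim V_{\tb}\le\E\|\est{\tb}-\mu\|^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
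  The rescaling replaces $r$ by $r/\delta$ and leaves $T$ unchanged. If
  $\mu\in H^\beta(r,D)$ and $\tb>0$, then
  $(\tb)^{2p+1}\lesssim V_{\tb}=B_{\tb}^2\le r^2(\tb)^{-2\beta}$. Thus
  $\tb\lesssim T$, and \eqref{eq:final} gives the claim.
\end{proof}

\section{Lower bounds and discussion}
\label{sec:discussion}

\subsection{A matching lower bound}

The following complement is not used above. It shows that the two risks in the
last assertion of Theorem~\ref{thm:main} have exactly the same order. It is in
the spirit of \cite[Lemma~2.3]{BHRa}.

\begin{prp}
  \label{prp:lower}
  Every random index $\widehat{m}\in\{0,\dots,D\}$ satisfies
  \[
    \E\|\est{\widehat{m}}-\mu\|^2\ge\tfrac18\,\E\|\est{\tb}-\mu\|^2 .
  \]
\end{prp}

\begin{proof}
  We may assume $v:=V_{\tb}=B_{\tb}^2>0$. The variable
  $S:=\int_0^{\tb}\lambda_{\lceil x\rceil}^{-2}\varepsilon_{\lceil x\rceil}^2\,dx$
  satisfies $\E S=v$ and $\E S^2\le3v^2$. The squared error at $\widehat{m}$ is
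  at least $v$ if $\widehat{m}\le\tb$, and at least $S$ otherwise. Since
  $\min\{v,S\}\ge S-S^2/(4v)$, its expectation is at least $v/4$, whereas the
  risk at $\tb$ is $2v$.
\end{proof}

\subsection{The role of the smoothing parameter}

Inequalities \eqref{eq:tail} and \eqref{eq:general} have explicit constants and
require only \eqref{eq:kappa}. They hold for all $\alpha\ge0$ and all
nonincreasing sequences of positive singular values. The restriction
$\alpha p<1/2$ enters in Step~2 alone, through the polynomial growth
$W_m\sim m^{1-2\alpha p}$. This growth makes $\lambda_n^{-2-2\alpha}W_n$
comparable to $V_n$, which limits the cost of stopping early. It also makes the
tail bound \eqref{eq:tail} decay faster than any power of $m/N$, which limits
the cost of stopping late. For lower bounds showing that the restriction on
$\alpha p$ and the term involving $s_D$ cannot be dropped, we refer to
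\cite[Section~4]{Sta20}.

\begin{thebibliography}{99}

\bibitem{AC}
Y.~Averyanov and A.~Celisse.
Early stopping and polynomial smoothing in regression with reproducing kernels.
arXiv:2007.06827, 2020.

\bibitem{BHRa}
G.~Blanchard, M.~Hoffmann and M.~Rei\ss.
Early stopping for statistical inverse problems via truncated SVD estimation.
\emph{Electron. J. Stat.} 12:3204--3231, 2018.

\bibitem{BHRb}
G.~Blanchard, M.~Hoffmann and M.~Rei\ss.
Optimal adaptation for early stopping in statistical inverse problems.
\emph{SIAM/ASA J. Uncertain. Quantif.} 6:1043--1075, 2018.

\bibitem{BM}
G.~Blanchard and P.~Math\'e.
Discrepancy principle for statistical inverse problems with application to
conjugate gradient iteration.
\emph{Inverse Problems} 28:115011, 2012.

\bibitem{CW}
A.~Celisse and M.~Wahl.
Analyzing the discrepancy principle for kernelized spectral filter learning
algorithms.
\emph{J. Mach. Learn. Res.} 22:1--59, 2021.

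\bibitem{HR}
L.~Hucker and M.~Rei\ss.
Early stopping for conjugate gradients in statistical inverse problems.
arXiv:2406.15001, 2024.

\bibitem{Jahn}
T.~Jahn.
A probabilistic oracle inequality and quantification of uncertainty of a
modified discrepancy principle for statistical inverse problems.
\emph{Electron. Trans. Numer. Anal.} 57:35--56, 2022.

\bibitem{LM}
B.~Laurent and P.~Massart.
Adaptive estimation of a quadratic functional by model selection.
\emph{Ann. Statist.} 28:1302--1338, 2000.

\bibitem{NM}
M.~Nguyen and N.~M\"ucke.
A smoothed discrepancy principle for random feature methods and neural networks.
arXiv:2609.21017, 2026.

\bibitem{Sta20}
B.~Stankewitz.
Smoothed residual stopping for statistical inverse problems via truncated SVD
estimation.
\emph{Electron. J. Stat.} 14:3396--3428, 2020. arXiv:1909.13702.

\bibitem{Sta22}
B.~Stankewitz.
Early stopping for $L^2$-boosting in high-dimensional linear models.
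arXiv:2210.07850, 2022.

\end{thebibliography}

\end{document}
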